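\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lami}{\mathrm{LAM}}
\newcommand{\qml}{\mathrm{QML}}
\newcommand{\ch}{\mathrm{CH}}

\begin{document}
\title[Laminations with one free critical chord]{The parameter space of invariant laminations\\ with one free critical chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin parameterized the cubic invariant
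laminations with a given critical leaf by a lamination. They assumed that
the leaf has no periodic endpoint, and left out laminations of Siegel
capture type. We remove both restrictions, in every degree $d$. Any $d-2$
non-crossing critical chords without loops define a parameter lamination,
whose classes correspond bijectively to the invariant laminations
generated by these chords and one more. When periodic endpoints are
present, the parameter circle has to be cut at an explicit finite set.
Capture laminations are represented by infinite gaps of the parameter
lamination. In the non-periodic case we identify all of its infinite gaps.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial of degree $d$ with connected and locally connected Julia set
is described topologically by an \emph{invariant lamination}, the
equivalence relation on angles that records which external rays land
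together. One would like to describe spaces of invariant laminations by
objects of the same kind. Thurston \cite{thu85} did this for $d=2$. He
tagged each quadratic lamination with a finite \emph{minor set} and proved
that these sets are the classes of a new lamination, $\qml$.

Blokh, Oversteegen, Ptacek and Timorin \cite{bopt17} proved a cubic
analog for the slice of laminations that identify the endpoints of a fixed
critical chord $D$. Their theorem has two restrictions: the endpoints of
$D$ must be non-periodic, and laminations of Siegel capture type are
removed from the slice. In \cite{bopt20} they extended it to $d-2$ fixed
chords in degree $d$, under restrictions of the same kind. Periodic
endpoints are the focus of two recent papers of Blokh, Oversteegen and
Timorin. The first \cite{bot26a} attaches a canonical lamination to each
individual critical portrait. The second \cite{bot26b} studies limits of
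dendritic laminations at the portrait $(\ol{0\frac13},\ol{0\frac23})$.

Here we parameterize every slice with one free critical chord. Let $\Y$ be
any collection of $d-2$ non-crossing critical chords without loops. A
further critical chord is specified by its image $t$ together with a side
of $t$, that is, by a \emph{parameter} $\tau=t^\pm$. We associate an
invariant lamination $\sim_\tau$ to each parameter. The side matters only
for $t$ in an explicit finite set $X$. Our main result is that, on the
circle cut at $X$, the fibers of $\tau\mapsto{\sim_\tau}$ are the classes
of a lamination. Capture laminations appear as its infinite gaps.

The cuts cannot be avoided. Take $d=3$ and $D=\ol{0\frac13}$, and consider
laminations in which $D$ lies in an invariant gap of degree two. One of
them has the critical leaf $\ol{\frac13\frac23}$ and minor set $\{0\}$.
Another has the leaf $\ol{0\frac12}$, an invariant gap on either side of
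it, and minor set $\{0,\frac12\}$. These minor sets intersect, so the
theorem of \cite{bopt17} does not extend verbatim. In our notation the two
laminations are $\sim_{0^+}$ and $\sim_{0^-}$.

The proofs do not use the smart criticality technique of
\cite{bopt17,bopt20}. We define $\sim_\tau$ by one-sided itineraries, an
idea used for critical portraits by Bielefeld, Fisher and Hubbard, Poirier,
and Kiwi \cite{bfh92,poi09,kiw05}. We then build a combinatorial version
of the Branner--Hubbard puzzle \cite{bh92}. In degree three, the edges of
its parameter pieces are closely related to Calegari's tautological
lamination \cite{cal24}. On periodic critical pieces, a combinatorial form
of Douady--Hubbard straightening \cite{dh85} reduces the problem to
Thurston's theorem.

Section~\ref{s:prelim} contains background and notation, and
Section~\ref{s:results} states the results. In Section~\ref{s:dyn} we
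construct the laminations $\sim_\tau$ and recognize given laminations
among them. Section~\ref{s:puzzle} develops the puzzle,
Section~\ref{s:param} constructs the parameter lamination, and
Section~\ref{s:capture} treats its gaps.

\section{Preliminaries}\label{s:prelim}

Let $\uc=\mathbb R/\mathbb Z$ be the boundary of the unit disk. Fix
$d\ge2$ and set $\si(x)=dx$. We write $\ch$ for the convex hull. Two chords
\emph{cross} if their endpoints are distinct and alternate.

\subsection{Laminations and Geolaminations}

A \emph{lamination} is a closed equivalence relation on $\uc$ whose classes
are finite and have pairwise disjoint convex hulls. Its \emph{infinite
gaps} are the closures of the components of the open disk minus these
hulls. The \emph{vertices} of an infinite gap $U$ are the points of
$U\cap\uc$. Let $\psi_U:\uc\to\uc$ be a monotone map whose non-trivial
fibers are the closures of the components of $\uc\setminus U$. Every class
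lies in a fiber of $\psi_U$, and two vertices are equivalent if and only if
they lie in the same fiber.

A lamination is \emph{invariant} if $\si$ maps each class onto a class as
an orientation preserving covering of circularly ordered sets. Its infinite
gaps are then called \emph{Fatou gaps}. If a class contains a periodic
point, then all its points are periodic with the same period, and we call
the class \emph{periodic}. A class or Fatou gap is \emph{critical} if $\si$
has degree greater than one on it. A critical class is not periodic, so the
orbit of any class visits it at most once. We use the following standard
facts.

\begin{thm}[\cite{thu85,bl02,kiw04}]\label{t:fatou}
Let $\sim$ be an invariant lamination.
\begin{enumerate}
\item The map $\si$ takes the vertices of a Fatou gap $U$ onto those of a
Fatou gap $\si(U)$. Via $\psi_U$ and $\psi_{\si(U)}$ it induces an
orientation preserving covering of circles.
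\item The sum of $\deg-1$ over all classes and Fatou gaps equals $d-1$.
\item Every Fatou gap is eventually periodic. The return map of a periodic
Fatou gap induces a circle map conjugate to an irrational rotation or to
$x\mapsto rx$ with $r\ge2$.
\end{enumerate}
\end{thm}

A periodic Fatou gap is a \emph{Siegel gap} in the first case of (3), and a
\emph{quadratic gap} if $r=2$.

\begin{thm}[Thurston \cite{thu85}]\label{t:qml}
Let $d=2$. An invariant lamination has either a critical class or a
critical quadratic gap $U$. Define its minor set as the image of that class,
or as the set of vertices of $\si(U)$ fixed by the return map. Distinct
laminations have disjoint minor sets, and the minor sets are the classes of
a lamination $\qml$. Every infinite gap of $\qml$ has periodic vertices.
\end{thm}

A \emph{geolamination} is a closed family of pairwise non-crossing chords,
called \emph{leaves}, that includes all points of $\uc$. Its \emph{gaps}
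are the closures of the complementary components of its leaves in the disk.
It \emph{generates} the relation of being joined by a finite chain of
leaves. It is \emph{sibling invariant} if the image of every leaf is a
leaf, every leaf is the image of a leaf, and every leaf with non-degenerate
image is one of $d$ disjoint leaves with that image.

\begin{thm}[{\cite[Section 4]{bmov13}}]\label{t:proper}
A sibling invariant geolamination in which no leaf joins a periodic point
to a non-periodic point generates an invariant lamination.
\end{thm}

The next lemma involves no dynamics.

\begin{lem}\label{l:chains}
Suppose that the relation $\sim$ generated by a geolamination $\lam$ has
finite classes.
\begin{enumerate}
\item The relation $\sim$ is a lamination.
\item If $A\subset\uc$ is closed and infinite and $\ch(A)$ is a gap of
$\lam$, then $\ch(A)$ contains exactly one infinite gap of $\sim$. All but
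countably many points of $A$ are vertices of this gap.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two chains with alternating ends must meet, and hence share a vertex.
So distinct classes have disjoint hulls. Let $x_k\sim y_k$ converge to
$x\ne y$. We may assume that their classes are distinct. The areas of the
hulls tend to zero, so the classes accumulate only at $x$ and $y$. For large
$k$ the class of $x_k$ therefore contains a leaf from a point near $x$ to a
point near $y$. Thus $\ol{xy}\in\lam$.

(2) The hull of a countably infinite closed set has an infinite chain of
edges, so $A$ is uncountable. All but countably many points of $A$ are
accumulated by $A$ from both sides. No non-degenerate leaf ends at such a
point, and no chain separates two of them. Hence they are vertices of one
infinite gap. Any infinite gap in $\ch(A)$ has uncountably many of them as
vertices, so it is this gap.
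\end{proof}

\subsection{The Split Circle}

Give $\Sigma=\uc\times\{1,2,3,4\}$ the lexicographic circular order and the
order topology. It is compact and sequentially compact. Let
$\pi:\Sigma\to\uc$ be the projection, and set $\si(x,i)=(\si(x),i)$. The
pairs
\[
t^-=\{(t,1),(t,2)\},\qquad t^+=\{(t,3),(t,4)\}
\]
are called \emph{parameters}, and $t^-,t^+$ are \emph{twins}. A union of
parameters is said to be \emph{saturated}.

An \emph{edge} of a closed set $A\subset\Sigma$ is an ordered pair
$(\xi,\eta)$ of distinct points of $A$ such that the open positive arc from
$\xi$ to $\eta$ misses $A$. This arc is a \emph{hole} of $A$. If the hole is
empty, the edge is \emph{trivial} and $\xi,\eta$ are \emph{adjacent}. An
edge of a saturated set is \emph{outer} if it runs from the last point of a
parameter to the first point of a parameter. Two disjoint sets are
\emph{unlinked} if they lie in disjoint arcs.

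For a Fatou gap $U$, let $\widehat U$ be the set of parameters $x^\pm$ such
that vertices of $U$ accumulate at $x$ from the indicated side. Over each
fiber of $\psi_U$ there are exactly two of these, one of each sign. The map
$\si$ takes $\widehat U$ onto $\widehat{\si(U)}$, and distinct gaps give
disjoint sets.

\begin{lem}\label{l:exp}
Let $F=\si^k$ with $k\ge1$.
\begin{enumerate}
\item Suppose that $F$ maps $A\subset\Sigma$ injectively into itself,
preserving circular order, and fixes a point of $A$. Then $F$ fixes every
point of $A$. In particular, $A$ is finite.
\item If the arcs $[F^n(\xi),F^n(\eta)]$, $n\ge0$, are pairwise disjoint,
then all but finitely many of them project to points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cut the circle at the fixed point. Every orbit in $A$ is monotone, so
its projection converges to a fixed point. Since $F$ is expanding, the orbit
is eventually constant. By injectivity it is constant.

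(2) The lengths $\lambda_n$ of the arcs tend to zero, and
$\lambda_{n+1}\equiv d^k\lambda_n \pmod 1$. For large $n$ this gives
$\lambda_{n+1}=d^k\lambda_n$, which forces $\lambda_n=0$.
\end{proof}

\subsection{Sectors and the Free Critical Chord}

A \emph{critical polygon} is a set of at least two points of $\uc$ with the
same image. Throughout the paper, $\Y$ is a family of critical polygons with
disjoint convex hulls such that
\[
\sum_{Y\in\Y}(|Y|-1)=d-2 .
\]
Any $d-2$ non-crossing critical chords without loops give such a family,
namely the vertex sets of the components of their union. For $d=3$ the family
is a single chord, and for $d=2$ it is empty.

The polygons cut the disk into $d-1$ regions. Each region meets $\uc$ in
arcs $(u,v)$ whose total length is a positive multiple of $1/d$. The union of
the corresponding arcs $[(u,3),(v,2)]\subset\Sigma$ is a
\emph{$\Y$-sector}. One $\Y$-sector, denoted by $B$, has length $2/d$ and
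covers $\Sigma$ twice under $\si$. (For $d=2$ we put $B=\Sigma$.) The others
have length $1/d$. Non-trivial edges of $\Y$-sectors project to sides of the
polygons. Such an edge is \emph{regular} if neither of its points is
periodic.

A parameter $\tau$ has two preimages $\tau_0,\tau_1$ in $B$. Let $c_\tau$ be
the critical chord joining $\pi(\tau_0)$ and $\pi(\tau_1)$. Any two closed
chords $c_\tau$, $c_{\tau'}$ intersect. We say that $\tau$ is of
\emph{Fatou type} if $c_\tau$ has a periodic endpoint, and of \emph{Julia
type} otherwise.

Cut $B$ between the two points of $\tau_0$ and between the two points of
$\tau_1$. The two resulting \emph{halves} of $B$ and the other $\Y$-sectors
are the \emph{$\tau$-sectors}. These $d$ sets are clopen and pairwise
unlinked. The map $\si$ takes each of them bijectively onto $\Sigma$,
preserving circular order, and we call the inverse maps \emph{pullbacks}. We
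say that $\tau$ \emph{splits} a pair of points if they lie in different
halves of $B$.

A \emph{cylinder of depth $n$} is the set of all $\xi$ for which
$\xi,\dots,\si^{n-1}(\xi)$ lie in prescribed $\tau$-sectors. Prescribing the
sectors for all iterates gives an \emph{itinerary set}. Any two sets of these
kinds are nested or unlinked. Images and pullbacks of itinerary sets are
itinerary sets.

\section{Main Results}\label{s:results}

\begin{dfn}
Let $\tau$ be a parameter. Regular edges and their iterated pullbacks are
called \emph{regular pairs}. Regular pairs and edges of itinerary sets are
called \emph{generating pairs}. Their projections, together with the points
of $\uc$, form a family of chords $\lam_\tau$. We denote the equivalence
relation that it generates by $\sim_\tau$.
\end{dfn}

Let $E$ be the union of the cycles that contain a vertex of $\Y$, and set
\[
X=\si\bigl(E\cap\pi(B)\bigr).
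\]
This set is finite, and it is empty if $\Y$ has no periodic vertices. Form a
circle $\uc_\Y$ from $\uc$ by replacing each $t\in X$ with an arc. Let $\rho$
send $t^-$ and $t^+$ to the ends of this arc if $t\in X$, and to $t$
otherwise. We also view $\rho$ as a continuous map $\Sigma\to\uc_\Y$. The
\emph{minor set} of $\sim_\tau$ is
$\{\rho(\tau'):{\sim_{\tau'}}={\sim_\tau}\}$.

\begin{thmA}
Let $d\ge2$ and $\Y$ be arbitrary. Then every $\sim_\tau$ is an invariant
lamination, and ${\sim_{t^-}}={\sim_{t^+}}$ if and only if $t\notin X$. The
minor sets, together with the single points of the inserted open arcs, are
the classes of a lamination $\sim_\Y$ of $\uc_\Y$. If $t$ is not periodic,
then the minor set of $\sim_{t^\pm}$ is the $\sim_{t^\pm}$-class of $t$.
\end{thmA}

Next we describe intrinsically which laminations are represented. No
invariant lamination identifies the ends of a critical chord with a periodic
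endpoint, so such a chord has to be placed in a Fatou gap.

\begin{dfn}
The family $\Y$ is \emph{simple} if every polygon with a periodic vertex is a
chord and no cycle contains two vertices. This is automatic if $d=3$ or if no
vertex is periodic. For a simple $\Y$, let $\lami_\Y$ be the set of invariant
laminations with the following two properties.
\begin{enumerate}
\item Each polygon without periodic vertices lies in a class.
\item If $\{a,b\}\in\Y$ and $a$ is periodic, then $a$ and $b$ are vertices of
a quadratic gap whose return map fixes $a$.
\end{enumerate}
A lamination is of \emph{capture type} if it has a non-periodic critical
Fatou gap.
\end{dfn}

\begin{thmB}
Let $\Y$ be simple and let ${\sim}\in\lami_\Y$.
\begin{enumerate}
\item If $\sim$ is not of capture type, then it equals $\sim_\tau$ for some
$\tau$, and so corresponds to a unique class of $\sim_\Y$.
\item If $\sim$ has a non-periodic critical Fatou gap $W$ and $V=\si(W)$,
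then $\ch(\rho(\widehat V))$ is an infinite gap of $\sim_\Y$. This gap
determines $\sim$, because ${\sim}=\bigcap_{\tau\in\widehat V}{\sim_\tau}$.
\end{enumerate}
\end{thmB}

\begin{thmC}
Suppose that $\Y$ has no periodic vertices. Then the classes of $\sim_\Y$
correspond bijectively to the laminations in $\lami_\Y$ that are not of
capture type. The infinite gaps of $\sim_\Y$ without periodic vertices
correspond bijectively to those of capture type. Every other infinite gap is
a copy of an infinite gap of $\qml$ under one of the straightening maps of
Section~\ref{s:puzzle}.
\end{thmC}

In Theorem C, capture type is the same as Siegel capture type. For $d=3$ its
first claim recovers the parameterization of \cite{bopt17}. When $\Y$ has
periodic vertices, we do not claim that every $\sim_\tau$ lies in
$\lami_\Y$, and we do not classify all gaps of $\sim_\Y$. Nor do we address
the Main Problem of \cite{bot26b}, in which both cubic critical chords vary.

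\section{The Lamination of a Parameter}\label{s:dyn}

\subsection{Construction}

\begin{prop}\label{p:inv}
The family $\lam_\tau$ is a sibling invariant geolamination, and $\sim_\tau$
is an invariant lamination. If $\tau$ is of Julia type, then the endpoints of
$c_\tau$ are $\sim_\tau$-equivalent.
\end{prop}

\begin{proof}
Generating pairs are edges of cylinders or of itinerary sets. Hence no two of
them alternate in $\Sigma$, and none alternates with two points of an
itinerary set.

Suppose that distinct generating pairs converge to $(\xi,\eta)$, where
$\pi(\xi)\ne\pi(\eta)$. For each $n$, all but finitely many of them lie in
cylinders of depth $n$. Cylinders are clopen, so $\xi$ and $\eta$ lie in one
itinerary set $K$. The limit chord crosses no chord with endpoints in
$\pi(K)$, so it is a side of $\ch(\pi(K))$. Thus $\lam_\tau$ is a
geolamination.

The image of a generating pair is a generating pair or an adjacent pair. The
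$d$ pullbacks of a generating pair are generating pairs. If the pair projects
to a non-degenerate chord, its pullbacks project to non-crossing chords with
$2d$ distinct endpoints. This gives sibling invariance.

Regular pairs contain no periodic points. By Lemma~\ref{l:exp}(1), an
itinerary set with a periodic point is finite and consists of periodic
points. So Theorem~\ref{t:proper} applies.

If $\tau$ is of Julia type, then no image of $\tau$ equals $\tau_0$ or
$\tau_1$. The two points of $\tau$ therefore form an edge of an itinerary
set. The pullbacks of this edge to the halves of $B$ project to $c_\tau$.
\end{proof}

Call a pair \emph{good} for $\tau$ if it is regular, or if its points are
joined by a finite chain of edges of one itinerary set. A good pair projects
into a $\sim_\tau$-class, and its pullbacks are good.

\begin{lem}\label{l:good}
If $e$ is a generating pair for $\tau$, and $\tau'$ splits none of the pairs
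$\si^n(e)$, $n\ge0$, then $e$ is good for $\tau'$.
\end{lem}

\begin{proof}
If $e$ is regular for $\tau$, it is regular for $\tau'$. Otherwise $e$ lies
in an itinerary set $K$ of $\tau'$, which we may assume to be infinite. By
Lemma~\ref{l:chains}(2), $\ch(\pi(K))$ contains a Fatou gap $U$ of
$\sim_{\tau'}$. Projections of distinct itinerary sets share at most two
points. So, after replacing $e$, $K$ and $U$ by forward images, we may assume
that an iterate $F$ of $\si$ preserves both $U$ and $K$.

Since $F|_K$ is an order preserving bijection, $U$ is a Siegel gap, and
$\psi_U\circ\pi$ semiconjugates $F|_K$ to an irrational rotation. The images
of the chord $\pi(e)$ are leaves of $\lam_\tau$ and do not cross each other.
Hence $e$ lies in one fiber of the semiconjugacy. The images of this fiber
span disjoint arcs, so it is finite by Lemma~\ref{l:exp}(2).
\end{proof}

\begin{lem}\label{l:pull}
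If $\g$ is a non-periodic $\sim_\tau$-class, then the pullback of
$\pi^{-1}(\g)$ to any $\tau$-sector projects into a single class.
\end{lem}

\begin{proof}
The set $\pi^{-1}(\g)$ is connected by generating pairs and adjacent pairs.
Generating pairs pull back to generating pairs. An adjacent pair pulls back
to an adjacent pair, to a non-trivial edge of a $\Y$-sector, or to a pair
projecting to $c_\tau$. As $\g$ is non-periodic, the edge is regular in the
second case, and $\tau$ is of Julia type in the third.
\end{proof}

\subsection{Adapted Parameters}

In this subsection $\Y$ is simple and ${\sim}\in\lami_\Y$.

For a class $\g$ put $r(\g)=\sum_{Y\subset\g}(|Y|-1)$, so that
$r(\g)\le\deg\g-1$. The chords of $\Y$ with a periodic endpoint lie in
distinct gaps of degree two. By Theorem~\ref{t:fatou}(2), exactly one of two
cases occurs. Either one class satisfies $\deg\g=r(\g)+2$, or there is one
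more critical Fatou gap $W$, which has degree two. We call $W$ the
\emph{free gap}. The parameters of $\widehat W$ lie in one $\Y$-sector, which
must be $B$. If $W$ is periodic, it is quadratic.

We choose a point $x^*\in\{(x,2),(x,3)\}$ over each $x\in\uc$. Let
$\{a,b\}\in\Y$ with $a$ periodic, and let $U$ be its quadratic gap. Pick a
sign $\epsilon$ with $b^\epsilon\in\widehat U$. Applying the return map gives
$a^\epsilon\in\widehat U$. For all $x$ eventually mapped to $a$, put
$x^*=(x,2)$ if $\epsilon=+$, and $x^*=(x,3)$ if $\epsilon=-$. These choices
do not conflict, because $\Y$ is simple. For all other $x$ put $x^*=(x,2)$.
Then $\si(x^*)=\si(x)^*$.

Every class $\g$ lies in a fiber of $\psi_U$, and $x^+\in\widehat U$
(respectively $x^-\in\widehat U$) means that $x$ is the last (respectively
first) point of its fiber. So the cuts of $\Sigma$ at $a$ and $b$ do not
separate $\g^*$. For the same reason, no $\tau\in\widehat{\si(W)}$ splits two
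points of $\g^*$.

\begin{dfn}
A parameter $\tau$ is \emph{adapted} to $\sim$ in each of the following
cases.
\begin{enumerate}
\item[(i)] There is no free gap, $\tau$ contains a point $t^*$, and the
endpoints of $c_\tau$ are $\sim$-equivalent.
\item[(ii)] The free gap $W$ is periodic, and $\tau\in\widehat{\si(W)}$ is
fixed by the return map.
\item[(iii)] The free gap $W$ is non-periodic, and $\tau\in\widehat{\si(W)}$.
\end{enumerate}
\end{dfn}

Adapted parameters exist. This is clear in cases (ii) and (iii). In case (i),
take the class with $\deg\g=r(\g)+2$. The set $\g^*$ meets at most $r(\g)+1$
of the $\Y$-sectors. Hence two of its points with the same image lie in one
$\Y$-sector, which must be $B$.

\begin{lem}\label{l:incl}
If $\tau$ is adapted to $\sim$, then ${\sim}\subset{\sim_\tau}$.
\end{lem}

\begin{proof}
Let $\g$ be a $\sim$-class. By the above, $\g^*$ can be separated only by the
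polygons contained in $\g$ and, in case (i), by the cut of $\tau$ when $\g$
contains the endpoints of $c_\tau$. If $\g$ is not critical, then $\g^*$
therefore lies in one $\tau$-sector. So for all large $n$ the set
$\si^n(\g)^*$ lies in an itinerary set. The images of a side of
$\ch(\si^n(\g))$ do not cross each other. The proof of Lemma~\ref{l:good}
uses nothing more, and shows that $\si^n(\g)$ lies in a $\sim_\tau$-class.

It remains to show that if $\si(\g)$ lies in a $\sim_\tau$-class, then so
does $\g$. Each pullback of $\si(\g)^*$ projects into one
$\sim_\tau$-class. For non-periodic $\si(\g)$ this is Lemma~\ref{l:pull}. For
periodic $\si(\g)$ it holds because $\si(\g)^*$ lies in a finite itinerary
set.

One can pass between any two $\tau$-sectors that meet $\g^*$ by crossing only
polygons, or the cut of $\tau$, that separate $\g^*$. At each crossing, the
pullbacks of $\si(\g)^*$ on both sides contain points over the polygon
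crossed, or over the endpoints of $c_\tau$. These points are
$\sim_\tau$-equivalent, since the polygon has regular edges, or since $\tau$
is of Julia type. Hence $\g$ lies in one $\sim_\tau$-class.
\end{proof}

\begin{lem}\label{l:rigid}
\begin{enumerate}
\item If a lamination $\sim'$ contains $\sim$ and agrees with it on the
vertices of each Fatou gap of $\sim$, then ${\sim'}={\sim}$.
\item Let $\tau$ be adapted to $\sim$, and let $U$ be a Fatou gap of $\sim$
such that no $\si^n(U)$, $n\ge0$, is a non-periodic critical gap. Then
$\sim_\tau$ and $\sim$ agree on the vertices of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $x\sim'y$ and $x\not\sim y$. Every $\sim$-class whose hull
meets $\ol{xy}$ lies in the $\sim'$-class of $x$, so there are finitely many.
A segment of $\ol{xy}$ between two consecutive hulls lies in a Fatou gap. The
two classes contain vertices of this gap, a contradiction.

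(2) Suppose that $u,v$ are vertices of $U$ with $u\sim_\tau v$ and
$u\not\sim v$. This situation persists under maps of degree one, so we may
assume that $U$ is periodic. If $U$ is a Siegel gap, choose an iterate $F$
that induces a very small rotation. Consecutive chords $F^n(\ol{uv})$ then
cross, which produces an infinite $\sim_\tau$-class.

Otherwise we may assume that $U$ is a critical quadratic gap with return map
$F$. It contains a critical chord $\ol{ab}$ with $F(a)=a$, which is either
$c_\tau$ or a chord of $\Y$. No leaf of $\lam_\tau$ crosses $\ol{ab}$.
Normalize $\psi_U$ so that $F$ induces doubling; then $\psi_U(a)=0$ and
$\psi_U(b)=\frac12$. Apply $F$ until $\psi_U(u)$ and $\psi_U(v)$ first fail
to lie in one component of $\uc\setminus\{0,\frac12\}$. They are still
distinct, and the $\sim_\tau$-class of $u$ and $v$ now contains $a$ or $b$.
So $F(u)$ and $F(v)$ are $\sim_\tau$-equivalent to $a$, and hence are fixed
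by $F$. This forces $\{\psi_U(u),\psi_U(v)\}=\{0,\frac12\}$. Then
$a\sim_\tau b$, which is impossible since only $a$ is periodic.
\end{proof}

Lemmas~\ref{l:incl} and \ref{l:rigid} give the following corollary, which
proves Theorem B(1) once Theorem A is established.

\begin{cor}\label{c:recog}
If $\sim$ is not of capture type and $\tau$ is adapted to it, then
${\sim}={\sim_\tau}$.
\end{cor}

For $d=2$, the itinerary sets of $\theta^-$ and $\theta^+$ have the same
projections, so these parameters define the same lamination. We denote it by
$\approx_\theta$. By Corollary~\ref{c:recog}, it is the quadratic lamination
whose minor set in Theorem~\ref{t:qml} contains $\theta$. We record the
consequences.

\begin{cor}\label{c:quad}
We have ${\approx_\theta}={\approx_{\theta'}}$ if and only if $\theta$ and
$\theta'$ are $\qml$-equivalent. If $\theta$ is non-periodic, its
$\qml$-class is its $\approx_\theta$-class. If $\theta$ is periodic, then its
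$\qml$-class consists of periodic points, and $\approx_\theta$ has no
critical class.
\end{cor}

\section{Puzzle Pieces and Straightening}\label{s:puzzle}

Fix $\tau$. The only \emph{piece of depth $0$} is $\Sigma$. Given the pieces
of depth $n$, let $P_n(\tau)$ be the one containing $\tau$. The \emph{pieces
of depth $n+1$} are the pullbacks of the pieces of depth $n$, except that the
two pullbacks of $P_n(\tau)$ to the halves of $B$ are united into one
\emph{critical piece}.

By induction, the pieces of a given depth are saturated, clopen and pairwise
unlinked. Each of them lies in a piece of the previous depth, and each
cylinder of depth $n$ lies in a piece of depth $n$. An intersection of nested
pieces of all depths is a \emph{limit piece}. Two limit pieces are
distinguished:
\[
P=P(\tau)=\bigcap_nP_n(\tau),\qquad C=B\cap\si^{-1}(P).
\]
The map $\si:C\to P$ is a two-fold covering. Any other limit piece lies in a
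$\tau$-sector and is mapped bijectively onto a limit piece. A limit piece
whose orbit does not contain $C$ is therefore an itinerary set.

\begin{lem}\label{l:pieces}
\begin{enumerate}
\item If $\tau'\subset P_n(\tau)$, then $\tau$ and $\tau'$ have the same
pieces of depth at most $n+1$.
\item The regular pairs are exactly the edges of pieces of finite depth that
are eventually mapped to regular edges.
\item Images and pullbacks of outer edges of limit pieces are outer edges of
limit pieces. All these edges are generating pairs.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use induction on $n$. A piece of depth $n$ other than $P_n(\tau)$ lies in
a hole of $P_n(\tau)$. Its pullbacks to the halves of $B$ are its lifts to
the two lifts of that hole. They do not depend on where $\tau$ lies in
$P_n(\tau)$.

(2), (3) The only edges of a critical piece that are split by $\tau$ are
$\tau_0$ and $\tau_1$, and these are not outer. So every outer edge of a
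piece lies in one $\tau$-sector, and its image and pullbacks are outer edges
of pieces. The same holds for limit pieces. The pieces of depth $1$ are the
$\Y$-sectors, which gives (2). An outer edge of a limit piece lies in an
itinerary set contained in that piece, which gives (3).
\end{proof}

By (1), for each $n$ the sets $P_n(\tau)$, taken over all $\tau$, form a
finite partition of $\Sigma$ into \emph{parameter pieces}. They are pairwise
unlinked, because at the first depth at which two of them separate they are
pieces of the same puzzle. The sets $P(\tau)$ likewise partition $\Sigma$
into pairwise unlinked closed sets. All parameters in one set $P$ have the
same pieces and the same regular pairs.

Call $P$ \emph{renormalizable} if $\si^{k-1}(P)=C$ for some $k\ge1$. In that
case take the least such $k$ and put $R=\si^k|_C$.

\begin{lem}\label{l:str}
If $P$ is renormalizable, then there is a continuous monotone surjection
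$h:C\to\uc$ with finite fibers such that $h\circ R=2h$. The map $R$ takes
each fiber bijectively onto a fiber, preserving linear order. The $h$-values
of two distinct points of $C$ with the same $\si$-image differ by $\frac12$.
\end{lem}

\begin{proof}
Lift $C$ to $\widetilde C\subset\mathbb R\times\{1,2,3,4\}$. Then $R$ lifts
to an increasing bijection $\widetilde R$ of $\widetilde C$ with
$\widetilde R(\xi+1)=\widetilde R(\xi)+2$. The uniform limit
$\widetilde h=\lim2^{-n}\,\pi\circ\widetilde R^{\,n}$ is continuous and
monotone. It commutes with integer translations and satisfies
$\widetilde h\circ\widetilde R=2\widetilde h$. Its image is closed and
invariant under halving and integer translations, so it is $\mathbb R$. The
induced map $h$ has all the stated properties, except possibly finiteness of
the fibers.

An iterate of $R$ that preserves a fiber fixes its first point. By
Lemma~\ref{l:exp}(1), this fiber is finite and fixed pointwise. Fibers over
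angles with infinite orbit are finite by Lemma~\ref{l:exp}(2). Every other
fiber is mapped bijectively onto a periodic one.
\end{proof}

If a limit piece $A$ first reaches $C$ after $n\ge0$ steps, define the
\emph{straightening map} $h_A=h\circ\si^n:A\to\uc$. It identifies the two
points of each edge of $A$. So $h_A=\bar h_A\circ\pi$, where
$\bar h_A:\uc\to\uc$ is continuous, monotone, and constant on the components
of $\uc\setminus\pi(A)$.

A parameter $\tau$ is of Fatou type if and only if $P$ is renormalizable and
$h_P(\tau)$ is periodic. Indeed, both conditions say that $\tau$ is periodic
and that its periodic preimage lies in $C$.

\begin{prop}\label{p:tune}
Let $P=P(\tau)$ be renormalizable, let $\theta=h_P(\tau)$, and let $A$ be a
limit piece that reaches $C$.
\begin{enumerate}
\item If $x\sim_\tau y$, then $\bar h_A(x)\approx_\theta\bar h_A(y)$. The
converse holds for $x,y\in\pi(A)$.
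\item For $\tau'\subset P$, we have ${\sim_{\tau'}}={\sim_\tau}$ if and only
if $h_P(\tau')$ is $\qml$-equivalent to $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The itinerary of a point of $C$ is determined by the halves of $B$ that
its $R$-orbit visits. We compare it with itineraries under doubling for the
quadratic parameter $\theta^+$, which we call model itineraries. The map $h$
takes $\tau_0$ and $\tau_1$ to the two preimages of $\theta$. Away from these
two fibers, it matches the halves of $B$ with the model halves.

Let $\xi\in C$. Whenever $R^n(\xi)$ lies in one of the two fibers, the point
$\si(R^n(\xi))$ lies in $Z=h_P^{-1}(\theta)$, either before or after the
middle of $\tau$. The side does not depend on $n$, since an iterate that
preserves $Z$ fixes it pointwise. So $\xi$ has the model itinerary of
$(h(\xi),1)$ or of $(h(\xi),4)$. Conversely, the model itinerary of $(x,i)$
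is realized by the first point of $h^{-1}(x)$ if $i\le3$, and by the last
point if $i=4$.

Thus $h$ maps each itinerary set in $C$ onto the projection of the model
itinerary set with the same itinerary, and every model itinerary occurs. The
same is then true for $h_A$ and the itinerary sets in $A$. By monotonicity,
edges of these sets go to leaves of the quadratic geolamination
$\lam_{\theta^+}$, and every non-degenerate leaf is obtained in this way.

Any other generating pair is an edge of a piece of finite depth, or lies in a
limit piece unlinked with $A$. Hence $\bar h_A\circ\pi$ collapses it. This
proves the first claim. For the converse it remains to note that each fiber
of $h_A$ projects into one class, by Lemma~\ref{l:pieces}(3).

(2) By (1), $\sim_\tau$ and $P$ determine $\approx_\theta$. Conversely,
$\sim_\tau$ is generated by the regular pairs, the edges of the limit pieces
that never reach $C$, and the pairs $\xi,\eta\in A$ with
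$h_A(\xi)\approx_\theta h_A(\eta)$. These depend only on $P$ and
$\approx_\theta$. Now apply Corollary~\ref{c:quad}.
\end{proof}

\section{The Parameter Lamination}\label{s:param}

\begin{dfn}
An \emph{atom} is a non-renormalizable set $P$, or a set $h_P^{-1}(q)$ where
$P$ is renormalizable and $q$ is a $\qml$-class. A \emph{wall} is an edge of
a parameter piece $P_n(\tau)$ that is eventually mapped to a regular edge. A
\emph{link} is an outer edge of an atom, a wall, or a pair $((t,2),(t,3))$
with $t\notin X$. Each link joins two parameters. Let $\equiv$ be the
equivalence relation on parameters generated by the links.
\end{dfn}

The atoms partition $\Sigma$ into pairwise unlinked closed sets. The
parameters in one atom are all of the same type. We will show that
$\tau\equiv\tau'$ if and only if ${\sim_\tau}={\sim_{\tau'}}$.

\begin{lem}\label{l:fclass}
The $\equiv$-class of a parameter of Fatou type consists of the parameters in
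its atom. If $t\in X$, then at least one of $t^-,t^+$ is of Fatou type, and
$t^-\not\equiv t^+$.
\end{lem}

\begin{proof}
Let $\tau$ be of Fatou type and let $t=\pi(\tau)$. The atom of $\tau$ is
finite, so it is connected by its edges. No wall contains a periodic point.
So we need only show that, if $t\notin X$, the twin of $\tau$ lies in the
same atom.

In this case the cycle of $t$ contains no vertex of $\Y$. We claim that for
every $x$ in the cycle, $\pi^{-1}(x)$ lies in one piece of each depth. This
follows by induction on the depth. If $\si(x)\ne t$, then $\pi^{-1}(x)$ lies
in one $\tau$-sector, and if $\si(x)=t$, then it lies in the critical piece.
So $t^-$ and $t^+$ lie in $P(\tau)$, and in one fiber of $h_P$.

Now let $t\in X$. One of the parameters over the periodic preimage of $t$
lies in $B$, so one of $t^\pm$ is of Fatou type. Some image of $t$ is a
vertex of $\Y$, and the twins over a vertex lie in different $\Y$-sectors.
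Hence $t^-$ and $t^+$ lie in different atoms.
\end{proof}

\begin{lem}\label{l:same}
If $\tau\equiv\tau'$, then ${\sim_\tau}={\sim_{\tau'}}$.
\end{lem}

\begin{proof}
We may assume that $\tau\ne\tau'$ are joined by a link $(\xi,\eta)$. By
Proposition~\ref{p:tune}(2) and Lemma~\ref{l:fclass}, we may also assume that
both are of Julia type, and that the link is a wall, an edge of a
non-renormalizable set $P$, or an adjacent pair. In the first two cases it is
a generating pair for both parameters, by Lemma~\ref{l:pieces}. The following
two statements hold for both laminations.

(a) \emph{All endpoints of $c_\tau$ and $c_{\tau'}$ lie in one class.} Indeed,
the two lifts of $(\xi,\eta)$ to $B$ are generating pairs or adjacent pairs.
In the third case this uses that their points are not periodic. Now apply the
last claim of Proposition~\ref{p:inv}.

(b) \emph{A generating pair with exactly one point in the closed arc
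$[\xi,\eta]$ contains $\xi$ or $\eta$.} Indeed, otherwise it would alternate
with $(\xi,\eta)$.

Let $e$ be a generating pair for $\tau$. By symmetry it suffices to show that
$e$ projects into a $\sim_{\tau'}$-class. By Lemma~\ref{l:good}, we may assume
that $\tau'$ splits some image $\si^n(e)=\{\alpha,\beta\}$. As $\tau$ does not
split this pair, $\si^{n+1}(e)$ is a generating pair with exactly one point
in $[\xi,\eta]$. By (b) we may assume that $\si(\alpha)\in\{\xi,\eta\}$. By
(a), $\si^n(e)$ then projects into a critical $\sim_\tau$-class, so $n$ is
unique.

By Lemma~\ref{l:good}, $\si^{n+1}(e)$ is good for $\tau'$. So is its
$\tau'$-pullback $\{\alpha',\beta\}$, where $\alpha'$ is the other preimage of
$\si(\alpha)$ in $B$. Together with (a), this gives
\[
\pi(\alpha)\sim_{\tau'}\pi(\alpha')\sim_{\tau'}\pi(\beta).
\]
This class is critical, and hence non-periodic. Each earlier image of $e$
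lies in one $\tau'$-sector. Applying Lemma~\ref{l:pull} $n$ times completes
the proof.
\end{proof}

\begin{lem}\label{l:julia}
Let $\tau$ be of Julia type, and let $\Gamma$ be the $\sim_\tau$-class of the
endpoints of $c_\tau$. Then $\tau'\equiv\tau$ if and only if both endpoints
of $c_{\tau'}$ lie in $\Gamma$.
\end{lem}

\begin{proof}
If $\tau'\equiv\tau$, then $\tau'$ is of Julia type and
${\sim_{\tau'}}={\sim_\tau}$. So the endpoints of $c_{\tau'}$ lie in one
class. This class is $\Gamma$, because $c_{\tau'}$ meets $c_\tau$.

Conversely, suppose that the endpoints of $c_{\tau'}$ lie in $\Gamma$. Then
$\tau'$ is of Julia type. Both $\tau$ and $\tau'$ lie over the class
$m=\si(\Gamma)$, whose orbit avoids $\Gamma$. Let $\mu$ be the union of the
parameters equivalent to $\tau$.

\emph{Step 1. If a generating pair $e$ for $\tau$ has a point in $\mu$, then
$e\subset\mu$.} Let that point belong to $\tau''\equiv\tau$. The pair $e$
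lies over $m$, and the endpoints of $c_{\tau''}$ lie in $\Gamma$. So $\tau''$
splits no image of $e$, and $e$ is good for $\tau''$ by Lemma~\ref{l:good}.
If $e$ is regular, it is an edge of a piece containing $\tau''$, and hence a
wall. Otherwise $e\subset P''=P(\tau'')$. If $P''$ is not renormalizable, it
is an itinerary set for $\tau''$, and a finite chain of its edges joins the
points of $e$. If $P''$ is renormalizable, then $h_{P''}(\tau'')$ is
non-periodic. In this case $e$ lies in one atom by Proposition~\ref{p:tune}(1)
and Corollary~\ref{c:quad}.

By Lemma~\ref{l:fclass}, twins of Julia type are joined by a link. If $m$ is
non-periodic, it follows that $\mu=\pi^{-1}(m)$, and we are done.

\emph{Step 2. The case of periodic $m$.} Now $\pi^{-1}(m)$ is a union of
finite saturated itinerary sets, and it contains no regular pairs. Choose a
shortest sequence $K_0\supset\tau,K_1,\dots,K_r\supset\tau'$ of these sets in
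which consecutive sets contain twins. By Step 1 it suffices to show that no
$K_i$ contains a parameter of Fatou type.

Suppose that $K_i$ does. Then the periodic itinerary set $K^*$ with
$\si(K^*)=K_i$ lies in a half of $B$. So all parameters in $K_i$ are of Fatou
type, and $0<i<r$. The sets $K_0,\dots,K_{i-1}$ lie in one hole of $K_i$, and
so do the sets $K_{i+1},\dots,K_r$.

These two holes are different. Otherwise both ends of the corresponding edge
$(\xi,\eta)$ have an adjacent point in the hole, since $K_{i-1}\ne K_{i+1}$.
The hole is then compact, so it misses a cylinder of some depth $n$
containing $K_i$. Thus $(\xi,\eta)$ is an edge of this cylinder, and $\si^n$
maps it to an adjacent pair. As $\xi$ and $\eta$ are periodic, the edge is
trivial, which is absurd.

So $\tau$ and $\tau'$ lie in different holes of $K_i$. Since $\tau$ splits no
pair in $K^*$, the parameter $\tau'$ splits one. Then $c_{\tau'}$ meets the
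hull of the periodic class containing $\pi(K^*)$. This is impossible, because
$c_{\tau'}\subset\ch(\Gamma)$ and $\Gamma$ is not periodic.
\end{proof}

\begin{lem}\label{l:inj}
If ${\sim_\tau}={\sim_{\tau'}}$, then $\tau\equiv\tau'$.
\end{lem}

\begin{proof}
If both parameters are of Julia type, this follows from Lemma~\ref{l:julia},
since $c_\tau$ meets $c_{\tau'}$. So let $\tau$ be of Fatou type, and put
$P=P(\tau)$ and $\theta=h_P(\tau)$. By Proposition~\ref{p:tune}(2) it is
enough to show that $P(\tau')=P$.

If not, $P$ lies in a hole of $P(\tau')$. Lift the corresponding edge to an
outer edge $(\xi,\eta)$ of the critical limit piece of $\tau'$. By
Lemma~\ref{l:pieces}(3), $\pi(\xi)\sim_{\tau'}\pi(\eta)$. Between $\xi$ and
$\eta$ the set $B$ contains exactly one preimage of each point of $P$. Hence
$\bar h_C(\pi(\xi))$ and $\bar h_C(\pi(\eta))$ differ by $\frac12$. By
Proposition~\ref{p:tune}(1), $\approx_\theta$ has a critical class. As
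$\theta$ is periodic, this contradicts Corollary~\ref{c:quad}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{p:inv}, each $\sim_\tau$ is an invariant lamination. By
Lemmas~\ref{l:same} and \ref{l:inj}, the minor sets are the $\rho$-images of
the $\equiv$-classes. They are finite by Lemmas~\ref{l:fclass} and
\ref{l:julia}. The claim about twins follows from Lemma~\ref{l:fclass}. The
claim about non-periodic $t$ was obtained in the proof of
Lemma~\ref{l:julia}.

Let $\M$ consist of the points of $\uc_\Y$ and the chords $\rho(e)$, where $e$
is a link. Atoms and parameter pieces are nested or unlinked. So chords of
$\M$ cross neither each other nor any chord with endpoints in the
$\rho$-image of an atom. By Lemma~\ref{l:chains}(1), it remains to prove that
$\M$ is closed.

Let distinct links converge to $(\xi,\eta)$, where $\rho(\xi)\ne\rho(\eta)$.
For each $n$, all but finitely many of them lie in parameter pieces of depth
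$n$. Hence $\xi$ and $\eta$ lie in one set $P$. If $P$ is renormalizable, then
$\bar h_P\circ\pi$ maps every link into a $\qml$-class. Since $\qml$ is
closed, the same holds for $(\xi,\eta)$. So in either case $\xi$ and $\eta$
lie in one atom $Z$. The limit chord crosses no chord with endpoints in
$\rho(Z)$. It is therefore a side of $\ch(\rho(Z))$ and belongs to $\M$.
\end{proof}

\section{Capture Laminations and Infinite Gaps}\label{s:capture}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Corollary~\ref{c:recog} and Theorem A. To prove (2),
let $\tau,\tau'\in\widehat V$ lie over $t$ and $t'$. They are adapted to
$\sim$. They are of Julia type, since a periodic parameter in $\widehat W$
would make $W$ periodic. The orbit of $V$ avoids $W$, so by
Lemma~\ref{l:rigid}(2) the relations $\sim_\tau$ and $\sim$ agree on the
vertices of $V$.

We claim that $\tau\equiv\tau'$ if and only if $t\sim t'$. If $t\sim t'$, then
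each endpoint of $c_{\tau'}$ is $\sim$-equivalent to an endpoint of $c_\tau$.
So $\tau\equiv\tau'$ by Lemmas~\ref{l:incl} and \ref{l:julia}. Conversely, if
$\tau\equiv\tau'$, then $t\sim_\tau t'$ by Lemma~\ref{l:julia}, and hence
$t\sim t'$.

By the claim, each side of $G=\ch(\rho(\widehat V))$ has its endpoints in one
$\sim_\Y$-class. A class whose hull met the interior of $G$ would contain
vertices of $G$ coming from two different fibers of $\psi_V$, which the claim
excludes. So $G$ is an infinite gap of $\sim_\Y$.

Now take $t\not\sim t'$, and let $\sim'$ be the intersection of $\sim_\tau$
and $\sim_{\tau'}$. It is a lamination containing $\sim$. Suppose that it
differs from $\sim$. By Lemma~\ref{l:rigid}, it identifies two
$\sim$-inequivalent vertices of a gap that reaches $W$ under maps of degree
one. Hence there are vertices $u,v$ of $W$ with $u\sim'v$ and $u\not\sim v$.
Their images are vertices of $V$, so $\si(u)\sim\si(v)$.

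Each of $\ol{uv}$ and $c_\tau$ joins two distinct fibers of $\psi_W$ with the
same image. So these chords cross, or have $\sim$-equivalent endpoints. In
both cases $\si(u)\sim_\tau t$, and therefore $\si(u)\sim t$. In the same way
$\si(u)\sim t'$, a contradiction. Thus ${\sim'}={\sim}$, and
Lemma~\ref{l:incl} gives the formula in (2).
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $\uc_\Y=\uc$, and all non-trivial edges of $\Y$-sectors are regular. In
particular, every $\sim_\tau$ belongs to $\lami_\Y$. If a lamination in
$\lami_\Y$ is of capture type, then its free gap $W$ is its only critical
Fatou gap. So $W$ is eventually mapped to a Siegel gap, and $\si(W)$ has no
periodic vertices.

We first check that no $\sim_\tau$ is of capture type. Suppose otherwise. The
set $\widehat W$ is invariant under the deck involution of $B$, so $c_\tau$
passes through the interior of $W$. Its endpoints are then inequivalent, and
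$\tau$ is of Fatou type. No leaf of $\lam_\tau$ crosses $c_\tau$, so an
endpoint of $c_\tau$ is equivalent to a vertex of $W$. Thus the periodic
point $\pi(\tau)$ is equivalent to a vertex of $\si(W)$, a contradiction.
Together with Theorems A and B(1), this gives the first bijection.

By Theorem B(2), the assignment ${\sim}\mapsto\si(W)$ sends capture
laminations injectively to infinite gaps of $\sim_\Y$ without periodic
vertices. Let $G$ be any infinite gap of $\sim_\Y$. All non-trivial edges of
parameter pieces are walls, so $G\subset\ch(\pi(P))$ for some $P=P(\tau)$.

Suppose that $P$ is renormalizable. Then $\bar h_P$ maps $\sim_\Y$-classes
into $\qml$-classes, and the part of $\pi(P)$ over a $\qml$-class lies in one
$\sim_\Y$-class. Hence $\bar h_P$ maps the vertices of $G$ onto the vertices
of an infinite gap of $\qml$. By Theorem~\ref{t:qml} and Lemma~\ref{l:str},
$G$ has periodic vertices.

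Suppose that $P$ is not renormalizable. Let $\lam'\subset\lam_\tau$ consist
of the points of $\uc$ and the projections of the regular pairs and of the
outer edges of limit pieces. By Lemma~\ref{l:pieces}, the proof of
Proposition~\ref{p:inv} applies to $\lam'$, with pieces in place of
cylinders. So $\lam'$ generates a lamination in $\lami_\Y$.

The set $\ch(\pi(C))$ is a gap of $\lam'$. By Lemma~\ref{l:chains}(2) it
contains a Fatou gap $W$ whose vertices include all but countably many points
of $\pi(C)$. This gap is critical. It is non-periodic because $P$ never
reaches $C$. By Theorem B(2), $\si(W)$ is an infinite gap of $\sim_\Y$ inside
$\ch(\pi(P))$. Since $\ch(\pi(P))$ is a gap of $\M$, Lemma~\ref{l:chains}(2)
gives $G=\si(W)$.
\end{proof}

\end{document}
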